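\documentclass[leqno, 12pt]{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb,indentfirst}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Inj}{\mathrm{Inj}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}

\begin{document}

\title{Greedy factorization of injections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
Let $f$, $g$, and $h$ be injections of a countably infinite set $\Omega$ into itself, where $f$ and $g$ each have an infinite cycle and $h$ moves infinitely many points. By a theorem of Mesyan, $h$ is the product of a conjugate of $f$ and a conjugate of $g$ exactly when $|\Omega \setminus (\Omega)h|$ is the sum of $|\Omega \setminus (\Omega)f|$ and $|\Omega \setminus (\Omega)g|$. We give a short, self-contained proof, in which a single greedy construction handles all cycle structures. It includes the case of permutations, for which the original proof appeals to a theorem of Droste.
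\end{abstract}

\section{Introduction}

Let $\Inj(\Omega)$ and $\Sym(\Omega)$ denote, respectively, the monoid of injections and the group of bijections from a set $\Omega$ to itself. For $f \in \Inj(\Omega)$, let $d(f)$ be the number of points outside the image of $f$. If $h = afa^{-1}bgb^{-1}$, with $f, g \in \Inj(\Omega)$ and $a, b \in \Sym(\Omega)$, then $d(h) = d(f) + d(g)$. This note concerns the converse, for countably infinite $\Omega$.

For permutations, such factorizations go back to Ore~\cite{Ore}, who showed that all elements of an infinite symmetric group are commutators. They were later studied by Bertram~\cite{Bertram}, Droste~\cite{DrosteCubes, DrosteSquares}, and Moran~\cite{Moran}, among others. Droste proved that if two permutations each have an infinite cycle, then the product of their conjugacy classes contains all permutations that move infinitely many points (see \cite[Theorem~11]{Mesyan} for this statement). Mesyan~\cite{Mesyan} extended that result to injections, where $d(h) = d(f) + d(g)$ turns out to be the only additional requirement, and in~\cite{Mesyan2} used the extension to classify the conjugation-invariant submonoids of $\Inj(\Omega)$.

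Mesyan's proof starts from several explicit factorizations, and enlarges them by means of seven lemmas, each of which inserts cycles of one kind. The case where $f$ and $g$ are both permutations is referred to Droste's theorem. Droste~\cite{DrosteOre} subsequently found a simple proof of a related result with specially chosen factors: every injection of an infinite set is the product of an injection and a permutation, each having infinitely many infinite cycles and no finite ones. For arbitrary prescribed factors, we know of no earlier proof other than Mesyan's.

Our aim is to prove the theorems of Mesyan and Droste together, from first principles. We hold $h$ fixed and define the two factors in turns, a few values at a time. A turn either creates a finite cycle or joins two unfinished cycles through an unused point. This forces some values of the other factor, but those values only produce dead ends in its graph, and so do no harm (Lemma~\ref{dead end}). No explicit factorization is needed as a starting point, and the cycles of $h$ are never analyzed.

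Only the proof is offered as new. Building maps from finite approximations is a standard method, descended from the back-and-forth argument for countable dense orders. Truss~\cite{Truss}, for example, uses it to study cycle types and products of conjugates in the automorphism group of the random graph. The precaution of working at points that are not adjacent under $h$ also appears in Mesyan's insertion lemmas.

\section{Cycles and conjugacy}

Maps act on the right, so that $fg$ means $f$ followed by $g$, and $\N = \{0, 1, 2, \dots\}$. We identify a partial injection $p$ of a set $\Sigma$ with the directed graph on $\Sigma$ having an edge $\alpha \to \beta$, with {\em tail} $\alpha$ and {\em head} $\beta$, whenever $(\alpha)p = \beta$. If there are only finitely many edges, then every connected component is either a finite directed path (possibly a single point) or a directed circuit (possibly a loop).

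If $p \in \Inj(\Sigma)$, then the components are called the {\em cycles} of $p$. A finite cycle is a circuit. An infinite cycle is a copy of the graph of $n \mapsto n+1$ on either $\N$ or $\Z$; following~\cite{Mesyan}, we call it {\em forward} in the first case and {\em open} in the second. The points of $\Sigma \setminus (\Sigma)p$ are exactly the first points of the forward cycles, so there are $d(p)$ such cycles.

\begin{definition}
For $f \in \Inj(\Sigma)$ and $g \in \Inj(\Gamma)$, write $f \sim g$ if the two maps have equally many forward cycles, equally many open cycles, and equally many cycles of each finite size.
\end{definition}

The following facts are elementary. (For (1) and (3), compare \cite[Section~2]{Mesyan}.)

\begin{lemma} \label{basics}
Let $f \in \Inj(\Sigma)$.
\begin{enumerate}
\item[$(1)$] A map $g \in \Inj(\Gamma)$ satisfies $g \sim f$ if and only if $g = cfc^{-1}$ for some bijection $c : \Gamma \to \Sigma$.
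\item[$(2)$] If $(\Sigma)f \subseteq \Gamma \subseteq \Sigma$, then the restriction $f|_\Gamma \in \Inj(\Gamma)$ satisfies $f|_\Gamma \sim f$.
\item[$(3)$] If $g \in \Inj(\Sigma)$, then $d(fg) = d(f) + d(g)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Both conditions in (1) say that the graphs of $f$ and $g$ are isomorphic. The restriction in (2) merely deletes the first points of some forward cycles. For (3), note that $\Sigma \setminus (\Sigma)fg$ is the disjoint union of $(\Sigma \setminus (\Sigma)f)g$ and $\Sigma \setminus (\Sigma)g$.
\end{proof}

\section{The factorization theorem}

Here is the result to be proved.

\begin{theorem}[Mesyan; Droste for permutations] \label{main}
Suppose that $\Omega$ is countably infinite, that $f, g \in \Inj(\Omega)$ each have an infinite cycle, and that $h \in \Inj(\Omega)$ moves infinitely many points. Then $h = afa^{-1}bgb^{-1}$ for some $a, b \in \Sym(\Omega)$ if and only if $d(f) + d(g) = d(h)$.
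\end{theorem}

A map with an infinite cycle moves infinitely many points, so this contains the main theorem of~\cite{Mesyan} (Theorem~9 there), in which $h$ is also assumed to have an infinite cycle. The stronger form above is \cite[Corollary~12]{Mesyan}, from which Mesyan deduces a version for uncountable sets. The hypothesis on $h$ cannot simply be dropped: by~\cite{Bertram}, an odd permutation moving finitely many points is not a product of two permutations that each consist of a single infinite cycle.

\section{The strategy} \label{strategy}

The ``only if'' part of Theorem~\ref{main} is immediate from parts (1) and (3) of Lemma~\ref{basics}. For the rest of the note, let $f$, $g$, and $h$ be as in the theorem, with $d(f) + d(g) = d(h)$, and write $f_0 = f$ and $f_1 = g$. By splitting $\Omega \setminus (\Omega)h$ into two parts, of sizes $d(f)$ and $d(g)$, we obtain sets
$$\Omega = \Omega_0 \supseteq \Omega_1 \supseteq \Omega_2 = (\Omega)h, \qquad |\Omega_i \setminus \Omega_{i+1}| = d(f_i) \quad (i = 0, 1).$$
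We shall construct bijections $p_i : \Omega_i \to \Omega_{i+1}$ such that
\begin{equation} \label{goal}
p_0p_1 = h, \qquad p_0 \sim f_0, \qquad p_1 \sim f_1,
\end{equation}
where $p_i$ is viewed as an element of $\Inj(\Omega_i)$.

This will prove the theorem. Indeed, Lemma~\ref{basics} provides a bijection $c : \Omega \to \Omega_1$ with $h = c(h|_{\Omega_1})c^{-1}$, and then
$$h = \big(c(p_0|_{\Omega_1})c^{-1}\big)\big(cp_1c^{-1}\big).$$
By the same lemma, these two factors are conjugates of $f$ and $g$, respectively, by permutations of $\Omega$.

\section{Partners and roots} \label{partners}

For $i \in \{0, 1\}$, an {\em $i$-edge} is an edge with tail in $\Omega_i$ and head in $\Omega_{i+1}$. In view of the equation $p_0p_1 = h$, we call
$$\text{the $0$-edge } \ \alpha \to \beta \qquad \text{and} \qquad \text{the $1$-edge } \ \beta \to (\alpha)h$$
{\em partners} of each other. Since $h : \Omega_0 \to \Omega_2$ is a bijection, this matches the $0$-edges bijectively with the $1$-edges; the partner of a $1$-edge $\alpha \to \beta$ is $(\beta)h^{-1} \to \alpha$. Two $i$-edges share a tail exactly when their partners share a head, and they share a head exactly when their partners share a tail. Hence a set of $i$-edges is a partial injection if and only if the set of their partners is one. Also, for either value of $i$ and any $i$-edges $\alpha \to \beta$ and $\gamma \to \delta$ (possibly equal),
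\begin{equation} \label{consecutive}
\begin{gathered}
\text{the head of the partner of $\alpha \to \beta$ is the tail of the partner of $\gamma \to \delta$}\\
\text{if and only if $(\alpha)h = \delta$.}
\end{gathered}
\end{equation}

Next we set aside a supply of points. If $h$ moves $\alpha$, then it also moves $(\alpha)h^2$, by injectivity. So $h$ moves infinitely many points of $(\Omega)h^2$. Choosing such points one at a time, and avoiding the images and preimages under $h$ of the earlier choices, we get an infinite set $\Lambda \subseteq (\Omega)h^2$ with $\Lambda \cap (\Lambda)h = \emptyset$. Split $\Lambda$ into two infinite sets, $\Delta$ and $\Theta$.

For each $i$, assign distinct points of $\Omega_i$, called {\em $i$-roots}, to the infinite cycles of $f_i$. Use all the points of $\Omega_i \setminus \Omega_{i+1}$ for the $d(f_i)$ forward cycles, and use points of $\Delta$ for the open cycles. Each root will mark the corresponding cycle of $p_i$.

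For $\theta \in \Theta$, put
$$N(\theta) = \{(\theta)h^{-1},\ \theta,\ (\theta)h\}.$$
Then $N(\theta) \subseteq \Omega_2$, and neither $(\theta)h^{-1}$ nor $(\theta)h$ lies in $\Lambda$. In particular, $N(\theta)$ contains no $0$-root and no $1$-root. The next lemma is what allows us to work on one factor without regard for the other.

\begin{lemma} \label{dead end}
Let $p$ be a partial injection consisting of $i$-edges, and let $q$ be the set of their partners. Suppose that $\theta \in \Theta$, and that no edge of $p$ has $(\theta)h$ or $(\theta)h^{-1}$ as an endpoint. If $e$ is an edge of $p$ with endpoint $\theta$, then its partner lies on no circuit of $q$, and on no directed path in $q$ from one root to another.
\end{lemma}

\begin{proof}
Suppose that $\theta$ is the tail of $e$. The head of the partner of $e$ is then $(\theta)h$ or $\theta$, and so is not a root. By~(\ref{consecutive}), no edge of $q$ leaves this point, since no edge of $p$ has head $(\theta)h$.

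Suppose that $\theta$ is the head of $e$. The tail of the partner of $e$ is then $\theta$ or $(\theta)h^{-1}$, and so is not a root. By~(\ref{consecutive}), no edge of $q$ enters this point, since no edge of $p$ has tail $(\theta)h^{-1}$.

On a circuit, or on a directed path between roots, every point other than a root has both an entering and a leaving edge. The claim follows.
\end{proof}

\section{The construction} \label{construction}

Fix an enumeration of $\Omega$ by $\N$. For each $i$, list the cycles of $f_i$ in an infinite sequence in which every finite cycle occurs once and every infinite cycle occurs infinitely often. This is possible because $f_i$ has countably many cycles, at least one of them infinite.

Begin with $p_0$ and $p_1$ as the graphs with no edges on $\Omega_0$ and $\Omega_1$, and let them take turns alternately. A turn of $p_i$ adds finitely many $i$-edges to $p_i$, and adds their partners to $p_{1-i}$. We shall maintain the following conditions for $j = 0, 1$.
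\begin{enumerate}
\item[(a)] $p_j$ is a partial injection consisting of $j$-edges.
\item[(b)] The only circuits of $p_j$ are those made on its own turns by rule (I) below. (These lie in $\Theta$, and hence contain no roots.)
\item[(c)] No component of $p_j$ contains two $j$-roots; equivalently, no directed path in $p_j$ leads from one $j$-root to another.
\end{enumerate}
Call a point of $\Omega_i$ {\em loose} if its current component in $p_i$ is a path containing no $i$-root. There are always loose points, since all but finitely many points of $\Theta$ are isolated.

On the $n$th turn of $p_i$, let $C$ be the $n$th term in the list of cycles of $f_i$, and proceed as follows.
\begin{enumerate}
\item[(I)] If $C$ is finite, of size $m$, then add to $p_i$ a circuit
$$\theta_1 \to \theta_2 \to \cdots \to \theta_m \to \theta_1.$$
\item[(II)] If $C$ is infinite, then let $\alpha$ be the last point of the path containing the root of $C$, and let $\beta$ be the first point of the path containing the earliest loose point in our enumeration. Add to $p_i$ the two edges
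$$\alpha \to \theta_1 \to \beta.$$
\end{enumerate}
Here the $\theta_k$ are any distinct points of $\Theta$ such that $N(\theta_k)$ contains no endpoint of an edge already in $p_i$ and, in case (II), contains neither $\alpha$ nor $\beta$. These requirements exclude only finitely many points of $\Theta$, so they can be met.

\begin{lemma} \label{invariant}
Every turn preserves conditions {\rm (a)}, {\rm (b)}, and {\rm (c)}.
\end{lemma}

\begin{proof}
Consider a turn of $p_i$. The new edges are $i$-edges, since $\Theta \subseteq \Omega_2$, and since $\beta$, not being an $i$-root, lies in $\Omega_{i+1}$. The $\theta_k$ were isolated and are not roots. Thus (I) forms one circuit and leaves the rest of $p_i$ alone, while (II) joins three different paths end to end, only one of which contains an $i$-root. So the conditions still hold for $p_i$, and (a) follows for the set of partners $p_{1-i}$.

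Each new edge of $p_i$ has some $\theta_k$ as an endpoint. Even after the turn, no edge of $p_i$ has $(\theta_k)h$ or $(\theta_k)h^{-1}$ as an endpoint, by the choice of $\theta_k$ and because these two points lie outside $\Theta$. By Lemma~\ref{dead end}, no new edge of $p_{1-i}$ lies on a circuit or on a directed path between roots. So (b) and (c) still hold for $p_{1-i}$.
\end{proof}

\section{Completing the proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Now let $p_0$ and $p_1$ denote the graphs obtained after all the turns. They satisfy (a), (b), and (c), since a violation would involve only finitely many edges. By Section~\ref{strategy}, it suffices to check that each $p_i$ is a bijection $\Omega_i \to \Omega_{i+1}$ and that~(\ref{goal}) holds.

Fix $i$. A point that is not loose never becomes loose later. Rule (II) is applied to $p_i$ infinitely often, and each time the earliest loose point ceases to be loose. Hence every point of $\Omega_i$ eventually lies either on a circuit, or on the path containing the root of some infinite cycle $C$ of $f_i$. In the first case an edge leaves the point. In the second, an edge leaves it by the end of the next turn of $p_i$ devoted to $C$. So $p_i$ is defined on all of $\Omega_i$. Since the edges of $p_1$ are the partners of those of $p_0$, the image of $p_0$ is the domain $\Omega_1$ of $p_1$, we have $p_0p_1 = h$, and the image of $p_1$ is $(\Omega)h = \Omega_2$.

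By (b) and rule (I), $p_i$ and $f_i$ have equally many cycles of each finite size, and the finite cycles of $p_i$ contain no roots. Every infinite cycle of $p_i$ contains an $i$-root, by the previous paragraph, and only one, by (c). The roots therefore match the infinite cycles of $p_i$ bijectively with those of $f_i$. Finally, an infinite cycle of $p_i$ is forward exactly when it meets $\Omega_i \setminus \Omega_{i+1}$, which is the set of roots assigned to the forward cycles of $f_i$. Hence $p_i \sim f_i$.
\end{proof}

\end{document}
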